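# A short proof of the classification of L-space surgeries on two-bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santoro and Zhou classified the L-space surgeries on two-bridge links. We give a short proof of their classification, including its assertions about taut foliations. One branched surface handles all links outside an exceptional family, three circle homeomorphisms handle the L-space links, and one lattice inequality handles the rest.

## 1. Introduction

All two-bridge links here have two components. The components are unknotted and can be exchanged by an isotopy. We write $L[r,s]$ for the $(r,s)$-surgery on $L=K_1\cup K_2$, and call it *non-trivial* if $r,s\in\mathbb Q$. The other surgeries are lens spaces (including $S^3$) or $S^1\times S^2$. A closed manifold is *foliar* if it has a coorientable taut foliation.

For $n,k\in\mathbb Z$, let $L_{n,k}$ be the pretzel link $P(2n,1,2k)$, where positive entries count right-handed half twists. This is the two-bridge link with fraction
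$$\frac{(2n+1)(2k+1)-1}{2k+1}.$$
We have $L_{n,k}=L_{k,n}$, and its mirror is $L_{-1-n,-1-k}$. If $n$ or $k$ lies in $\{0,-1\}$, it is a torus link or the unlink. Put $L'_{n,k}=L_{k,-n}$. Its mirror is $L'_{k+1,n-1}$.

**Theorem** (Santoro–Zhou [SZ, Theorems 1.2–1.5]). *Let $r,s\in\mathbb Q$.*

**(a)** *A two-bridge link has a non-trivial L-space surgery if and only if, up to mirror, it is $L_{n,k}$ or $L'_{n,k}$ with $n,k\ge0$. Every non-trivial surgery on any other two-bridge link is foliar.*

**(b)** *Let $n,k\ge1$. Then $L_{n,k}[r,s]$ is an L-space if $\min(r,s)\ge n+k-1$. Otherwise it is foliar, and so is not an L-space.*

**(c)** *Let $n\ge2$, $k\ge1$ and $l=n+k$. Let $\Omega_\nu$ be the union of the open quadrants $(a,\infty)\times(b,\infty)$ with*
$$\{a,b\}=\{j,\,2\nu-j\}\quad(j=1,\dots,\nu)\qquad\text{or}\qquad\{a,b\}=\{1/m,\ 2\nu-1+(m-1)l\}\quad(m=1,2,\dots).$$
*Then $L'_{n,k}[r,s]$ is an L-space if and only if $(-r,-s)\notin\Omega_n$ and $(r,s)\notin\Omega_{k+1}$.*

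**(d)** *The hyperbolic two-bridge L-space links are the links in* (b). *The hyperbolic two-bridge generalised $(+,-)$ L-space links are the links in* (c).

The two terms in (d) mean that all integer surgeries with $r,s\gg0$, respectively $r\gg0\gg s$, are L-spaces. Part (d) follows at once from (a)–(c).

Part (c) condenses the seven cases of [SZ, Theorem 1.5] and corrects two slips in that printed list. The sixth case should read $s\le2k+3-m$, as mirror symmetry requires, and the $(0,0)$-surgery is an L-space.

### Previous proofs

Santoro [Sa] treated fibered hyperbolic links. The general proof in [SZ] has three parts.

- For (a), it uses a diagrammatic criterion for foliations, plumbing calculus, and a case analysis with several separately treated diagrams.
- For (b), it develops a rational version of the link surgery formula, builds further branched surfaces, and invokes Lyu's theorem [Ly] that $(1,1)$ non-L-space knots are persistently foliar.
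- For (c), it finds L-spaces using positive braids, the Montesinos trick and the classification of Seifert L-spaces. It then estimates Turaev torsions under a coprimality assumption, which it removes by approximation.

Lyu and Nie [LN] recover some of these results, including the list of links in (a). Their deduction rests on the criterion of Greene, Lewallen and Vafaee [GLV], on Lyu's theorem, and on extensions of both to $S^1\times S^2$.

### What is new

The contribution of this paper is the proof. It uses no result of [SZ], [Sa], [Ly], [LN] or [GLV], no surgery formula, and no classification of Seifert L-spaces.

- In §3, a single construction with no cases gives the foliations in (a).
- In §4, the foliations in (b) come from surgery on one curve in a leaf of a foliated Seifert manifold.
- In §5, the only L-spaces taken as known are lens spaces and the Poincaré sphere. One torsion computation gives both directions of (c), with no coprimality assumption.

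Several ideas are borrowed. The branched surface is a cooriented variant of the channel construction of Delman and Wu [De, Wu], with meridional cusps as in Delman–Roberts [DR]. Foliating sutured solid tori goes back to Gabai [Ga]. Lemma 6 refines a case of the work of Jankins and Neumann [JN]. Varying the slope on a crossing circle, and using torsion for (c), are ideas from [SZ].

## 2. General tools

Foliations are $C^0$, and *taut* means that every leaf meets a closed transversal; see [Ca, CKR] for smoothing. We use four general theorems.

**(T1)** [OS, Bo, KR] An L-space is not foliar.

**(T2)** [Li, Theorem 1 and §2] Let $\mathcal B$ be a branched surface in a closed orientable 3-manifold. Assume that:

- the exterior of $\mathcal B$ is irreducible and has no monogon and no ball component;
- the horizontal boundary is incompressible in the exterior and has no sphere component;
- $\mathcal B$ carries no torus bounding a solid torus;
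- $\mathcal B$ has no *sink disc*, that is, no disc sector along whose boundary the branch direction always points inward.

Then $\mathcal B$ fully carries a lamination and has no disc of contact.

**(T3)** [Ga, Lemma 3.5 and §§4–5] A sutured manifold with $R_\pm\neq\emptyset$ is taut if it decomposes to a taut sutured manifold. If it is connected and taut, it has a cooriented foliation tangent to $R_\pm$ and transverse to the suture annuli, with no Reeb components on those annuli. Every leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$.

**(T4)** [RR, Proposition 1.3 and Theorem 1.6] Let $Y$ be a rational homology solid torus with at least two L-space fillings, and fix a non-zero homomorphism $\phi\colon H_1(Y)\to\mathbb Q$. Expand the Turaev torsion as a series with coefficients $0$ for $\phi\ll0$ and $1$ for $\phi\gg0$. Let $\mathcal S\subset H_1(Y)$ be its support. Call a slope *critical* if it is the slope of a class $\xi\in H_1(\partial Y)$, not necessarily primitive, with $\phi(\xi)>0$ and $\mathcal S+\xi\not\subset\mathcal S$. If there are critical slopes, the L-space slopes form a closed interval between two consecutive ones. Otherwise they are all slopes except the rational longitude.

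In particular, we have the **interval property**: if two slopes give L-spaces, so does the whole arc between them that avoids the rational longitude. After $r$-surgery on one component of a two-bridge link, with $r\ne 0$, the slope $\infty$ on the other component gives an L-space, and the rational longitude is $\operatorname{lk}^2/r$.

**Lemma 1.** *Let $M$ be a closed oriented 3-manifold with a cooriented taut foliation. Take finitely many disjoint simple closed curves, each essential in some leaf. Any surgery on them in which no slope equals the leaf framing is foliar.*

*Proof.* Thicken each leaf $\Lambda$ containing some of the curves to $\Lambda\times[0,1]$, with the curves at height $1/2$. Choose a compact connected subsurface $F\subset\Lambda$ containing these curves in its interior, such that every component of $\Lambda\setminus\operatorname{int}F$ is non-compact.

The surgery turns $F\times[0,1]$ into a sutured manifold $X$. Decompose $X$ along vertical annuli on both sides of each curve. This is allowed because the curves are essential. The pieces are products and solid tori with two essential non-meridional sutures. These are taut, so (T3) foliates $X$.

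The boundary loops of a component of $\Lambda\setminus\operatorname{int}F$ form part of a free basis of its fundamental group. Hence the foliation of $\partial F\times[0,1]$ extends over the rest of $\Lambda\times[0,1]$ as a foliated interval bundle.

Since $F$ is connected and $X$ contains a transversal from $F\times0$ to $F\times1$, the old closed transversals can be rerouted through $X$. Each new leaf meets a closed transversal or a transversal from $\Lambda\times0$ to $\Lambda\times1$, and the latter can then be closed up. So the new foliation is taut. ∎

**Lemma 2.** *Let $\mathcal B$ be a cooriented branched surface without sink discs in a closed oriented 3-manifold. Suppose that:*

1. *each complementary region is a solid torus whose boundary consists of one annulus cooriented inward and one cooriented outward;*
2. *one can pass from any region to any other, crossing $\mathcal B$ only positively.*

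*Call the slope of these annuli the* cusp slope *of the region. Refilling the regions along any slopes other than their cusp slopes gives a foliar manifold.*

*Proof.* First refill so that every cusp slope is a longitude. Each region becomes a product, annulus $\times\,I$. By condition 2, every fibre of the fibred neighbourhood $N(\mathcal B)$ extends to a closed curve that follows fibres positively and crosses these products from bottom to top. So $\mathcal B$ carries no separating torus, and (T2) applies.

After thickening leaves, we may assume that the resulting lamination contains the horizontal boundary of $N(\mathcal B)$. Its complementary regions are then product interval bundles. Filling them with product foliations gives a cooriented foliation, which is taut because of the closed curves just constructed.

The core of each solid torus lies in a leaf, and its leaf framing is the cusp slope. Suppose that a core bounded a disc in its leaf. That disc would meet the solid tori in annuli, and an innermost boundary circle of these annuli would bound a disc of contact, contrary to (T2). So the cores are essential, and Lemma 1 applies. ∎

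## 3. Links outside the family

### 3.1. The Farey word

Let $S$ be the quotient of $\mathbb R^2$ by the maps $p\mapsto\pm p+2v$, $v\in\mathbb Z^2$. It is a sphere with four marked points, identified with $\mathbb Z^2/2\mathbb Z^2$.

A *slope* $u$ on $S$ is a primitive vector up to sign. The lattice segments in direction $u$ project to two disjoint *$u$-arcs*. The *colour* of $u$ is its class mod $2$, and the endpoints of a $u$-arc differ by this colour. The vertices of any Farey triangle have three different colours.

A two-bridge link $L$ is the union along $S$ of two rational tangles whose slopes $v,v'$ have the same colour. Call this colour $A$ and the other two $B$ and $C$. We may assume $v\ne v'$, since the unlink is $L_{0,0}$.

Follow the chain of Farey triangles from $v$ to $v'$. Only the first triangle contains $v$, and only the last contains $v'$. Each step replaces a vertex by a new vertex of the same colour. Recording these colours gives a word.

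**Lemma 3.** *If the word contains neither $BCB$ nor $CBC$ as a subsequence, then $L=L_{n,k}$ for some $n,k\in\mathbb Z$.*

*Proof.* Up to renaming, every $B$ precedes every $C$. So some triangle contains both the $C$-vertex of the first triangle and the $B$-vertex of the last. Take these to be $(1,0)$ and $(0,1)$. Then $v=(P,1)$ and $v'=(1,Q)$, where $P$ and $Q$ are odd because $v$ and $v'$ have the third colour. Thus $L$ has fraction $\pm(PQ-1)/Q$, and the family $\{L_{n,k}\}$ is closed under mirroring. ∎

**Proposition 4.** *If the word contains $BCB$ or $CBC$ as a subsequence, every non-trivial surgery on $L$ is foliar.*

We may assume that it contains $BCB$. Let $u_0,\dots,u_m$ be the successive $B$-vertices of the chain. The step from $u_{j-1}$ to $u_j$ crosses a Farey edge with vertices $a_j,c_j$ of colours $A,C$. Put $a_0=v$ and $a_{m+1}=v'$.

Give an index $j\in\{0,\dots,m\}$ *type $C$* if $0<j<m$ and $c_j\ne c_{j+1}$. Give it *type $A$* otherwise. Some index has type $C$, by hypothesis. If $j$ has type $A$, then $a_j\ne a_{j+1}$, because the crossed edges are distinct and contain neither $v$ nor $v'$.

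### 3.2. The complex

Regard $S^3$ as $S\times[0,m+1]$ with both ends folded shut. At the bottom, the $u_0$-arcs and $a_0$-arcs cut $S$ into two squares, which we identify by the reflection fixing their common boundary. At the top, do the same with $u_m$ and $a_{m+1}$. The link $L$ consists of the four vertical strands, the $a_0$-arcs at the bottom, and the $a_{m+1}$-arcs at the top. Call $S\times[j,j+1]$ *slab $j$*.

Form a 2-complex from the following pieces, discarding whatever lies inside a thin tubular neighbourhood $N(L)$.

- *Tubes:* the two tori $\partial N(K_i)$.
- *Levels:* the spheres $S\times\{j\}$, for $1\le j\le m$.
- *Walls:* the two $u_j$-arcs times $[j,j+1]$, for $0\le j\le m$. In each end slab we add the folded square, which joins the two walls into one disc.

Let $Z_j$ be the annulus obtained by cutting $S$ along the $u_j$-arcs. The complementary regions of the complex are the solid tori $N(K_1)$, $N(K_2)$ and $W_j\cong Z_j\times[j,j+1]$.

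### 3.3. Coorientations

In coordinates with $u_j=(1,0)$, we have $Z_j=(\mathbb R/2\mathbb Z)\times[0,1]$. The four sides of the two walls correspond to the four unit intervals of $\partial Z_j$ with integer endpoints. If the walls are cooriented, we can choose the origin so that their positive sides are
$$[0,1]\times\{0\}\quad\text{and}\quad[t,t+1]\times\{1\},\tag{1}$$
where $t$ is an integer defined mod $2$. The colour of $(t,1)$ is $A$ or $C$, and we call it the *type* of the coorientation. Three facts follow from (1).

- Reversing one wall changes the type.
- In an end slab, the coorientation extends over the folded square exactly when its type is $A$.
- In type $C$, translation by a vector of colour $C$ exchanges the walls and reverses their coorientations.

Now consider level $j$. In suitable coordinates, $u_{j-1}$ and $u_j$ are $(1,1)$ and $(1,-1)$. If we picture $S$ as two unit squares glued along their boundaries, the four arcs are the four diagonals.

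A $u_{j-1}$-arc and the $u_j$-arc with the same endpoints form an embedded circle. Choose one of the two such circles as the *equator*. Each hemisphere contains one of the other two marked points, the *poles*. The other two arcs run from pole to pole, each crossing the equator once. So the four arcs cut the level into four sectors, each with an edge on the equator.

**Walls and levels.** Coorient the disc in slab $0$ arbitrarily, and proceed upward. At level $j$, coorient one hemisphere upward and the other downward, and coorient the equatorial wall above, according to this rule:

> $(*)$ In each of the two adjacent slabs, the equatorial wall points toward the hemisphere that points into that slab.

The equatorial wall below determines these choices. Coorient the remaining wall of slab $j$ so that the coorientation has the type of the index $j$. This also coorients the disc in the top slab.

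**Tubes.** Orient $L$ so that two vertical strands run the same way exactly when they differ by $C$. The poles of level $j$ differ by $B$. They therefore lie on different components of $L$, and their strands run opposite ways. Since the hemispheres are oppositely cooriented, $L$ crosses the level with the same sign $\delta_j$ at both poles.

Fix an index $j$ of type $C$. Translation by $C$ preserves the directions of the strands, exchanges the two possible equators of level $j+1$, and reverses the coorientations of the walls of slab $j$. By $(*)$, reversing those walls reverses both hemispheres. Hence the two choices of equator give opposite values of $\delta_{j+1}$. Choose the one with $\delta_{j+1}=-\delta_1$. All other equators are arbitrary.

Each $K_i$ contains one pole of level $1$ and one pole of level $j+1$. These cut it into two arcs. Since the signs are opposite, the levels point into the same arc at both poles. Coorient the tube around that arc away from $K_i$, and the rest of the tube toward $K_i$.

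### 3.4. Proof of Proposition 4

We check the hypotheses of Lemma 2.

*Smoothing.* Along each triple edge, one sheet is attached to a tube or to a level. If the tube or level is cooriented consistently across the edge, smooth the attached sheet into it. The branch direction then points out of the attached sheet.

The coorientation changes only along the equators and along two meridians of each tube. There, our rules make both halves tangent to the attached sheet with matching coorientations. They form a cusp, and the branch direction points into the attached sheet.

At a vertex, four local complementary regions meet along six sheets. The coorientations define a tournament on these four regions. It has no directed triangle, because each triple edge can be smoothed. So it is a linear order, which gives the standard model of a double point of the branch locus. We obtain a cooriented branched surface $\mathcal B$.

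*No sink discs.* Every wall has an outward edge on a tube. Every sector of a level has an outward edge on the equator. Every sector of a tube is an annulus cut open along the edge of a wall, and the branch direction points outward along one of the two copies of that edge.

*Condition 2.* Each level and each tube has sectors cooriented in both directions. So we can cross positively from $W_{j-1}$ to $W_j$ and back, and into and out of each $N(K_i)$.

*Condition 1.* This holds for $N(K_i)$ by construction, with the meridian as cusp slope.

Consider $W_j$, and ignore its tube faces for the moment. Its inward faces are the two positive sides of the walls, one face at the bottom, and one face at the top.

Suppose that the bottom is a level. In the coordinates (1), write $u_{j-1}=(2i+1,2)$, so that $\{a_j,c_j\}=\{(i,1),(i+1,1)\}$. By symmetry, assume that the first wall in (1) is the equatorial one. By $(*)$, the inward bottom face is the parallelogram with opposite sides
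$$[0,1]\times\{0\}\quad\text{and}\quad[i+\tfrac12,i+\tfrac32]\times\{1\}.$$
It meets each positive side in one arc. It joins them along the vector $(t,1)$, where $t\in\{i,i+1\}$ has the parity given by (1). This vector is $a_j$ in type $A$ and $c_j$ in type $C$.

If the bottom is a fold, the inward face is a square, which joins the positive sides along $a_0$. In the same way, the inward top face joins them along $a_{j+1}$ in type $A$, and along $c_{j+1}$ in type $C$.

The four inward faces therefore form an annulus, and likewise so do the four outward faces. The core of the inward annulus crosses $Z_j$ along a vector $(t,1)$ and returns along a vector $(t',1)$. Our choice of types ensures that $t\ne t'$. So this core winds $(t-t')/2\ne0$ times around $W_j$.

Each tube face of $W_j$ is a rectangle with two opposite edges on the two sides of a wall. Along each of its other edges, the level either has constant coorientation (at a pole) or changes once, matching the wall at both ends by $(*)$. So the rectangle meets each of the two annuli in a single arc. Adding it to either annulus leaves an annulus of the same slope.

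Thus condition 1 holds, and the cusp slope of $W_j$ is not its meridian. Apply Lemma 2, keeping every $W_j$ as it is and refilling the $N(K_i)$ along any $r,s\ne\infty$. ∎

## 4. Foliations on surgeries on $L_{n,k}$

Let $K_1$ be an unknot with exterior $D^2\times S^1$. Think of $S^1$ as vertical and $K_1$ as counterclockwise. Let $C_1,C_2$ be two unlinked vertical circles, oriented upward. Let $K_2$ be a horizontal figure-eight curve running counterclockwise around $C_1$ and clockwise around $C_2$, with its double point resolved to a crossing of sign $\pm$.

Call the resulting four-component chain link $J_\pm$. We list surgery coefficients in the order $K_1,K_2,C_1,C_2$.

Each $C_i$ bounds a disc meeting $K_1$ once and $K_2$ once. In $J_+$, twisting $n$ and $k$ times along these discs turns $K_1\cup K_2$ into $P(2n,1,2k)$, with linking number $n-k$. Hence
$$L_{n,k}[r,s]=J_+[x,y,-1/n,-1/k],\qquad x=r-n-k,\quad y=s-n-k.\tag{2}$$

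The next identity is one of the known symmetries of the four-chain link (compare [MPR]).

**Lemma 5.** $J_+[x,y,\alpha,\gamma]\cong J_-\!\left[\frac{x}{1-x},\frac{y}{1-y},\alpha-2,\gamma-2\right]$.

*Proof.* Take a ball meeting $C_1\cup C_2$ in two vertical strands. On its boundary, use coordinates in which the braid $\sigma^j$ is the rational tangle of slope $(j,1)$. The closed curve of slope $(1,1)$ surrounds the bottom end of one strand and the top end of the other. Sliding it along the strands to a common height makes it the figure-eight with positive crossing, so it is $K_2$. By twisting and reflecting this picture, the curve of slope $(j\pm1,1)$ around $\sigma^j$ is the figure-eight of sign $\pm$.

One of the two Dehn twists along $K_2$ sends $(0,1)$ to $(0,1)-2(1,1)=-(2,1)$. It turns $\sigma^0$ into $\sigma^2$, and $K_2$ into the negative figure-eight. It raises $\operatorname{lk}(C_1,C_2)$, and $K_2$ links $C_1$ and $C_2$ with opposite signs, so it is the left-handed Rolfsen twist. A left-handed twist along $K_1$ then removes $\sigma^2$. These two twists change the coefficients as stated. ∎

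Write $T_a(z)=z+a$. Let $\mathcal H$ be the group of increasing homeomorphisms of $\mathbb R$ that commute with $T_9$. The period $9$ only serves to make certain points integers.

**Lemma 6.** *For any $\theta_1,\theta_2,\theta_3\in(0,\frac12)$, there are conjugates $f_i$ of $T_{9\theta_i}$ in $\mathcal H$ such that $f_3f_2f_1=T_9$ and $f_1-f_2$ takes both signs.*

*Proof.* Put $I=[0,2]$ and $I'=[4,6]$. We first find a conjugate $R_i$ of $T_\omega$, where $\omega=9\theta_i$, such that
$$R_i(0)=4,\qquad R_i(2)=6,\qquad R_i(7)=8,\tag{3}$$
with $R_i$ affine on $I$ and on $I'$, and $R_i^{-1}$ affine on $[10,12]$.

Choose $\zeta\in(\omega,9-\omega)$ different from $2\omega$ and $9-2\omega$. For small $\varepsilon>0$, let $h\in\mathcal H$ send
$$0,\ 3\varepsilon,\ \omega,\ \omega+2\varepsilon,\ \zeta,\ \zeta+\omega,\ 9\qquad\text{to}\qquad0,\ 3,\ 4,\ 6,\ 7,\ 8,\ 9,$$
and be affine in between. Then $h$ is affine on $[2\omega,2\omega+2\varepsilon]$ and on $[9-\omega,9-\omega+3\varepsilon]$. So $R_i=hT_\omega h^{-1}$ has the required properties.

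Given increasing homeomorphisms $\varphi_i\colon I\to I'$, define $F_i\in\mathcal H$ to be $\varphi_i$ on $I$, $R_i^2\varphi_i^{-1}$ on $I'$, and $R_i$ on the rest of $[0,9]$. This is the conjugate of $R_i$ by the periodic homeomorphism equal to $\varphi_iR_i^{-1}$ on $I'$ and the identity elsewhere. By (3), the map $G_i=T_3F_i$ sends
$$[0,2]\to[7,9]\to[11,16]\to[18,20].$$
We want $G_{i+2}G_{i+1}G_i=T_{18}$ on $I$ for each $i\in\mathbb Z/3$. Equivalently,
$$\varphi_i=T_{-3}\,G_{i+1}^{-1}\,G_{i+2}^{-1}\,T_{18}\big|_I.\tag{4}$$

The right side of (4) is a homeomorphism $I\to I'$. Define affine contractions
$$p_i\colon I\to\operatorname{int}I,\quad p_i(z)=R_{i+2}^2(z)-6,\qquad q_i\colon I'\to\operatorname{int}I',\quad q_i(z)=R_{i+1}^{-1}(z+6)-3.$$
The right side equals $q_i\varphi_{i+2}p_i^{-1}$ on $p_i(I)$, and elsewhere does not depend on the $\varphi$'s. So it defines a contraction on triples for the complete metric
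$$\max_i\big(\|\varphi_i-\psi_i\|_\infty+\|\varphi_i^{-1}-\psi_i^{-1}\|_\infty\big).$$
Hence (4) has a solution.

The three equations give $G_3G_2G_1=T_{18}$ on $[0,2]$, $[2,7]$ and $[7,9]$ respectively, and thus everywhere. Set
$$f_1=F_1,\qquad f_2=T_{-3}F_2T_3,\qquad f_3=T_{-6}F_3T_6.$$
Then $f_3f_2f_1=T_{-9}G_3G_2G_1=T_9$. Finally, (3) gives $f_1(4)>6>5=f_2(4)$ and $f_1(7)=8<10=f_2(6)<f_2(7)$. ∎

**Proposition 7.** *If $n,k\ge1$ and $r<n+k-1$, then $L_{n,k}[r,s]$ is foliar for every $s\in\mathbb Q$.*

*Proof.* In (2) we have $x<-1$. So the numbers
$$\theta_1=\frac n{2n+1},\qquad\theta_2=\frac k{2k+1},\qquad\theta_3=\frac1{1-x}$$
lie in $(0,\frac12)$. By Lemma 5,
$$L_{n,k}[r,s]\cong J_-\!\left[\theta_3-1,\ \tfrac y{1-y},\ -1/\theta_1,\ -1/\theta_2\right].$$

The exterior of $K_1\cup C_1\cup C_2$ is a pair of pants times $S^1$. Identify $S^1$ with $\mathbb R/9\mathbb Z$, with the coordinate increasing downward. Foliate this bundle transversely to the fibres, with the map $f_i$ of Lemma 6 as lifted holonomy counterclockwise around $C_i$ for $i=1,2$. Take the double point of the figure-eight as base point.

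On $\partial N(C_i)$, the foliation is conjugate to a linear one that descends by $\theta_i$ of a fibre per turn. Its leaves are circles of slope $-1/\theta_i$. On $\partial N(K_1)$, the holonomy is conjugate to $f_3^{-1}T_9$, so the leaves are circles of slope $\theta_3-1$. Cap off all these circles with meridian discs. The resulting cooriented foliation is transverse to a Seifert fibration, so it is taut.

Let $z$ be a boundary point of the set $\{f_1=f_2\}$. The figure-eight curve lifts to a closed curve $c$ in the leaf through $z$. Its holonomy is the germ of $f_2^{-1}f_1$ at $z$, which is non-trivial. So $c$ is essential in its leaf.

Since $0<f_1(z)-z<9$, the branch of $c$ leaving the double point toward $C_1$ passes above the returning branch, by less than a full fibre. This is a negative crossing. Flattening $c$ is therefore an isotopy to $K_2\subset J_-$. The leaf framing is the vertical framing, which equals the writhe $-1$. Since $y/(1-y)\ne-1$, Lemma 1 applies. ∎

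## 5. The L-space surgeries

### 5.1. Proof of (a) and (b)

**Lemma 8.** *For all $n,k\in\mathbb Z$, the manifold $L_{n,k}[n+k-1,n+k-1]$ is an L-space.*

*Proof.* Put $M(\alpha,\gamma)=J_+[-1,-1,\alpha,\gamma]$. Blowing down $K_1$ and $K_2$ leaves a link with linking number $0$ and coefficients $\alpha+2$ and $\gamma+2$. So if one of $\alpha,\gamma$ is fixed and different from $-2$, the rational longitude in the other variable is $-2$.

If we delete one $C_i$, then $K_1$ and $K_2$ become meridians of the other. Thus $M(\infty,\gamma)$ and $M(\alpha,\infty)$ are lens spaces for $\alpha,\gamma\ne-2$.

The link $L_{1,1}$ is a Whitehead link, so one of $L_{1,1}[1,1]$ and $L_{1,1}[-1,-1]$ is the Poincaré sphere, an L-space. By Proposition 7 it is the first, which is $M(-1,-1)$.

Apply the interval property first in $\gamma$ and then in $\alpha$. It shows that $M(\alpha,\gamma)$ is an L-space for all $\alpha,\gamma\in[-1,\infty]$. Now use (2). ∎

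Part (a) follows from Lemma 3, Proposition 4, Lemma 8 and (T1).

For (b), put $N=n+k-1$. Since $N>|n-k|$, we have $(n-k)^2/r<N$ whenever $r\ge N$. Starting from Lemma 8, the interval property in each variable shows that $L_{n,k}[r,s]$ is an L-space for all $r,s\ge N$. Proposition 7 and the symmetry of the components give the rest. ∎

### 5.2. The torsion

Let $L=L'_{n,k}$ with $n\ge2$ and $k\ge1$. Its linking number is $l=n+k$.

We compute its Alexander polynomial from Conway's twist identity [Ha]. Put $U=(t_1t_2)^{1/2}$ and $V=(t_2/t_1)^{1/2}$. If $\nabla_j$ is the potential function after $j$ full twists on parallel strands of $K_1$ and $K_2$, then
$$\nabla_{j+1}+\nabla_{j-1}=(U+U^{-1})\nabla_j.$$
For antiparallel strands, replace $U$ by $V$. Writing $[j]_U=(U^j-U^{-j})/(U-U^{-1})$, we obtain
$$\nabla(L_{a,b})=[a]_U[b+1]_V-[a+1]_U[b]_V\qquad(a,b\in\mathbb Z).$$
Indeed, both sides satisfy both recurrences. They agree for $a,b\in\{0,-1\}$, where the link is an unlink or a Hopf link and $\nabla$ equals the linking number.

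Taking $(a,b)=(k,-n)$ gives
$$\Delta_L\doteq\sum_{j=0}^{k}\sum_{i=0}^{n-1}t_1^{j-i}t_2^{i+j}-\sum_{j=0}^{k-1}\sum_{i=0}^{n-2}t_1^{j-i}t_2^{i+j+1}
=\sum_{i=0}^{l-1}t_2^{\,i}\big(t_1^{\alpha_i}-t_1^{\alpha_i+1}+\dots+t_1^{\beta_i}\big),$$
where
$$\alpha_i=\max(-i,\ i-2n+2),\qquad\beta_i=\min(i,\ 2k-i).$$

Let $\rho=p/q>0$ be in lowest terms, with $q>0$. Let $Y$ be the exterior of $L$ with $K_1$ filled along $-\rho$. The class $h$ of the filling core satisfies $\mu_1=qh$ and $l\mu_2=\lambda_1=ph$. Hence
$$H_1(Y)=\big(\tfrac1q\mathbb Z\times\mathbb Z\big)/\mathbb Z(\rho,-l),\qquad h=(\tfrac1q,0),\quad\mu_2=(0,1),\quad\lambda_2=(l,0).$$
Take $\phi(X,i)=lX+\rho i$. Each class has a unique representative $(X,i)$ with $0\le i<l$.

By Turaev's filling formula [Tu, II.5.2 and VII.1.4], the torsion of $Y$ is $\Delta_L(\mu_1,\mu_2)/(1-h)$, up to sign and translation. Its coefficient at $(X,i)$ is the sum of the coefficients of $t_1^jt_2^i$ in $\Delta_L$ over $j\le X$. We conclude:

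> $(\dagger)$ Row $i$ of the support $\mathcal S$ is contained in $[\alpha_i,\infty)$, contains $[\beta_i,\infty)$, and misses $[\beta_i-1,\beta_i)$.

Call an integer pair $(c,d)$ with $d\ge1$ *bad* if $\mathcal S+(dl,-c)\not\subset\mathcal S$. The vector $(dl,-c)$ is the class $-c\mu_2+d\lambda_2$, of slope $-c/d$.

**Lemma 9.** *For $\rho>n$, the minimum of $c/d$ over bad pairs is*
$$g(\rho)=\begin{cases}j&\text{if }\ 2n-j<\rho\le2n+1-j,\quad j=2,\dots,n,\\[2pt] 1/m&\text{if }\ 2n-1+(m-1)l<\rho\le2n-1+ml,\quad m=1,2,\dots\end{cases}$$

*Proof.* Suppose that $1\le c\le n$ and $\rho>(d-1)l+2n-c$. Then $\beta_{l-c}=l-2n+c$, so $X=\beta_{l-c}-\frac1q+\rho-dl$ is non-negative. By $(\dagger)$,
$$(X,0)\in\mathcal S,\qquad(X+dl,-c)=(\beta_{l-c}-\tfrac1q,\ l-c)\notin\mathcal S.$$
So $(j,1)$ is bad in the first case, and $(1,m)$ is bad in the second.

Conversely, let $(c,d)$ be bad. Choose $(X,i)\in\mathcal S$ with $0\le i<l$ whose translate $(X+dl-e\rho,\,i')$ is not in $\mathcal S$, where $i'=i-c+el\in[0,l)$. By $(\dagger)$,
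$$dl<e\rho+\beta_{i'}-\alpha_i.$$
Since $\beta_{i'}-\alpha_i\le k+n-1<l$, we have $e\ge1$. Also $\beta_{i'}-\alpha_i\le2k-i'+i=2k+c-el$. Therefore
$$c>(e-1)l\qquad\text{and}\qquad c>(d+e)l-2k-e\rho.\tag{5}$$

Suppose that $\rho\le2n+1-j$. If $d<e$, the first inequality gives $c>dl\ge dj$. If $d\ge e$, the second inequality and integrality give
$$c\ge(d-e)l+(e-1)(2k-1)+ej\ge dj.$$

Suppose that $\rho\le2n-1+ml$. Put $w=c-e$, so that $w\ge(e-1)(l-1)\ge0$. The second inequality in (5) gives
$$(d-em)l<w+l+(e-1)(n-k)\le l+2w.$$
If $d\ge mc+1$, the left side is at least $(mw+1)l\ge l+2w$, a contradiction. So $c/d\ge1/m$. ∎

### 5.3. Proof of (c)

**Lemma 10.** *If $L[t,t]$ is an L-space for some $0<t<l$, then* (c) *holds for $L$ whenever $r<0$.*

*Proof.* Since $l^2/t>t$, the interval property shows that $L[r,t]$ is an L-space for all $r\le t$. Fix $r=-\rho<0$. The L-space slopes of $Y$ then include $t$ and $\infty$, and exclude the rational longitude $-l^2/\rho$.

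The slope $\infty$ is critical, because $(0,0)\in\mathcal S$ and $(0,1)\notin\mathcal S$. For $d\ge1$, we have $\phi(dl,-c)>0$ exactly when $-c/d>-l^2/\rho$. So the finite critical slopes above the rational longitude are exactly the slopes of bad pairs in that range. By (T4), $L[-\rho,s]$ is an L-space if and only if
$$-s\le\min\{c/d:(c,d)\text{ is bad}\}.\tag{6}$$

For $\rho>n$, the definition of $\Omega_n$ says that $(\rho,-s)\notin\Omega_n$ exactly when $-s\le g(\rho)$. So Lemma 9 proves the claim when $\rho>n$. By symmetry of the components, it also holds when $-s>n$.

It remains to consider $\rho\le n$ and $-s\le n$. Here $(\rho,-s)\notin\Omega_n$, since every corner of $\Omega_n$ has a coordinate at least $n$. As $g(n+1)=n\ge\rho$, the manifold $L[-n-1,-\rho]=L[-\rho,-n-1]$ is an L-space. By (6), so is $L[-\rho,s]$. ∎

Statement (c) is invariant under passing to the mirror $L'_{k+1,n-1}$, so assume that $n>k$. By Lemma 8, $L[k-n-1,k-n-1]$ is an L-space. Hence the mirror of $L$ satisfies the hypothesis of Lemma 10 with $t=n+1-k$. This proves (c) for $L$ when $r>0$.

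In particular, $L[1,1]$ is an L-space. Lemma 10 with $t=1$ now proves (c) when $r<0$.

The case $r=0$, $s\ne0$ follows by symmetry. Finally, after $0$-surgery on $K_1$ the rational longitude is $\infty$. The interval property between $s=-1$ and $s=1$ shows that $L[0,0]$ is an L-space. This completes the proof of the Theorem. ∎
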